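\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\tr}{{\rm tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\title{Sharp Nordhaus--Gaddum Inequalities for Eigenvalues\\ with Indices in Any Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\lambda_k(G)$ for the $k$th largest adjacency eigenvalue of a graph $G$. We prove that for every positive rational number $r$, and for all but finitely many pairs $(i,j)$ with $j/i=r$,
\[
\max_{|V(G)|=n}\bigl(\lambda_{i+1}(G)+\lambda_{j+1}(\overline G)\bigr)=\frac n2\sqrt{\frac1i+\frac1j}-O_{i,j}(1).
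\]
The coefficient of $n$ was previously known only for $i=j$ and special values of $i$, such as those coming from symmetric Hadamard matrices. We deduce an asymptotic formula for this coefficient, valid whenever $i$ and $j$ are both large. We also show that the Nordhaus--Gaddum problem for the smallest eigenvalues and the maximum spectral gap problem have the same coefficients, and we disprove two conjectures of Brooks, Linz and Lu on spectral gaps.
\end{abstract}

\section{Introduction}

A Nordhaus--Gaddum problem asks how large or small a parameter can be on a graph and on its complement at the same time~\cite{NG,AH}. For the adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, Nikiforov~\cite{Nik07} asked for the extreme values of $\lambda_k(G)+\lambda_k(\overline G)$. Agarwal, Antley, Aulenbacher, Brooks, Gonzalez, Hawranick, Linz, Lu and Williams~\cite{A+} recently allowed the two indices to differ. They introduced
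\[
\alpha_{i,j}=\lim_{n\to\infty}\frac1n\max_G\bigl(\lambda_i(G)+\lambda_j(\overline G)\bigr),\qquad
\beta_{i,j}=\lim_{n\to\infty}\frac1n\min_G\bigl(\lambda_{n-i+1}(G)+\lambda_{n-j+1}(\overline G)\bigr),
\]
where $G$ ranges over the graphs on $n$ vertices. Brooks, Linz and Lu~\cite{BLL} had earlier studied the maximum spectral gaps
\[
s_{i,j}=\lim_{n\to\infty}\frac1n\max_G\bigl(\lambda_{i+1}(G)-\lambda_{n-j}(G)\bigr).
\]
All these limits exist by a theorem of Nikiforov~\cite{Nik06}, and both \cite{A+} and \cite{BLL} ask for their values.

The spectral radius behaves differently from the other eigenvalues. Terpai~\cite{Terpai} proved that $\alpha_{1,1}=4/3$, and the main theorem of \cite{A+} gives $\alpha_{1,2}=8/7$. Our subject is the constants that do not involve $\lambda_1$. For all $i,j\ge1$, the results of \cite{A+,BLL} give
\begin{equation}\label{eq:ub}
\alpha_{i+1,j+1}\le s_{i,j-1}\le-\beta_{i,j}\le\frac12\sqrt{\frac1i+\frac1j}.
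\end{equation}
We begin by observing that the three problems are the same.

\begin{theorem}\label{thm:same}
For all $i,j\ge1$ we have $\alpha_{i+1,j+1}=s_{i,j-1}=-\beta_{i,j}$.
\end{theorem}

We write $\sigma_{i,j}$ for the common value. Few of these numbers are known. Nikiforov~\cite{Nik07} found $\sigma_{1,1}$, and Nikiforov and Yuan~\cite{NY} showed that \eqref{eq:ub} is sharp when $i=j$ is a power of $2$. Nikiforov~\cite{Nik15} extended this to further values of $i=j$, including the squares and their doubles, and a symmetric Hadamard matrix of order $2i$ also suffices~\cite{Nik15,BLL,A+}. To our knowledge, no value $\sigma_{i,j}$ with $i\ne j$ has been determined.

Our main result is that, along every line through the origin, \eqref{eq:ub} is an equality with finitely many exceptions.

\begin{theorem}\label{thm:main}
Let $r$ be a positive rational number. For all but finitely many pairs $(i,j)$ of positive integers with $j/i=r$,
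\[
\alpha_{i+1,j+1}=s_{i,j-1}=-\beta_{i,j}=\frac12\sqrt{\frac1i+\frac1j}.
\]
For these pairs, each of the three extrema over graphs on $n$ vertices has absolute value $\sigma_{i,j}n+O_{i,j}(1)$.
\end{theorem}

No divisibility condition is imposed on $i$ and $j$. In particular, the case $r=1$ answers Nikiforov's question up to an additive constant for every sufficiently large fixed $k$. Theorem~\ref{thm:main} follows from an existence theorem for matrices, which may be of independent interest.

\begin{theorem}\label{thm:matrix}
Let $a$ and $b$ be coprime positive integers. For every sufficiently large integer $g$ there are a symmetric $\{-1,1\}$-matrix $S$ and positive weights $\omega_x$ such that the nonzero eigenvalues of $(\sqrt{\omega_x\omega_y}\,S_{xy})$ are $b$, with multiplicity $ga$, and $-a$, with multiplicity $gb$.
\end{theorem}

Since the rational slopes are dense, we obtain an asymptotic solution of the general problem, with no restriction on the relative size of the indices.

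\begin{corollary}\label{cor:asym}
As $\min\{i,j\}\to\infty$,
\[
\sigma_{i,j}=\Bigl(\frac12-o(1)\Bigr)\sqrt{\frac1i+\frac1j}.
\]
\end{corollary}

Exceptional pairs do occur in Theorem~\ref{thm:main} (see Remark~\ref{rem:exceptions}). Our threshold depends on $r$, and we do not know whether it can be taken uniform when $r$ ranges over a compact subset of $(0,\infty)$.

When one index is $1$, Brooks, Linz and Lu~\cite[Conjectures 1 and 2]{BLL} conjectured that $s_{1,j-1}$ and $s_{j,0}$ are equal to $\frac{j+1}{2j+1}$. These are also the best lower bounds in the tables of \cite{A+} for $j\ge2$. Both conjectures fail for every such $j$.

\begin{theorem}\label{thm:row}
For every $j\ge2$ we have $\sigma_{1,j}=\sigma_{j,1}>\frac{j+1}{2j+1}$.
\end{theorem}

To prove Theorem~\ref{thm:matrix}, we tile a square by the supports of small weighted $\{0,\pm1\}$-matrices with eigenvalues in $\{b,0,-a\}$. Orthogonal sign vectors then make the tiles spectrally independent. This use of signs goes back to Goethals and Seidel~\cite{GS} and Kharaghani~\cite{Kh}, and Nikiforov~\cite{Nik15} applied it in the case $i=j$. There are two new difficulties. The tiles must realize an arbitrary ratio $b/a$, and the side $\sqrt{gab(a+b)}$ of the square is usually irrational. We construct tiles whose weights can be varied continuously without changing their eigenvalues, and we assemble them with a decomposition theorem of Keevash~\cite{K2,K3}.

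Theorem~\ref{thm:same} is proved in Section 2. The tiles are constructed in Section 3 and assembled in Section 4. Section 5 contains the proofs of Theorems~\ref{thm:main} and \ref{thm:matrix} and Corollary~\ref{cor:asym}, and Section 6 contains the proof of Theorem~\ref{thm:row}.

\section{Background on weighted matrices}

A \emph{weighted matrix} is a real symmetric matrix $K$ whose indices, called \emph{points}, have weights $\omega_x>0$. A point assigned weight $0$ is understood to be deleted. The \emph{eigenvalues} $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ are those of $(\sqrt{\omega_x\omega_y}\,K_{xy})$. Replacing a point by several identical copies with the same total weight only adds zero eigenvalues.

Points $x$ and $y$ are \emph{adjacent} if $K_{xy}\ne0$, and $x$ is \emph{looped} if $K_{xx}\ne0$. The \emph{degree} of $x$ is $\sum_y\omega_yK_{xy}^2$. The \emph{area} of $K$ is $\sum_{x,y}\omega_x\omega_yK_{xy}^2$, which equals the sum of the squares of the eigenvalues.

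A \emph{sign matrix} is a weighted matrix with all entries in $\{-1,1\}$. We now define
\[
\sigma_{i,j}=\sup_S\frac{\lambda_i(S)+\lambda_j(-S)}{2m},
\]
where $S$ ranges over the sign matrices with at least $\max\{i,j\}$ points and $m$ is the total weight of $S$. Replacing $S$ by $-S$ shows that $\sigma_{i,j}=\sigma_{j,i}$. A sign matrix has area $m^2$, so
\begin{equation}\label{eq:ellipse}
i\max\{\lambda_i(S),0\}^2+j\max\{\lambda_j(-S),0\}^2\le m^2.
\end{equation}
By Cauchy--Schwarz, $\sigma_{i,j}\le\frac12\sqrt{1/i+1/j}$.

The next lemma implies Theorem~\ref{thm:same} and shows that this definition of $\sigma_{i,j}$ agrees with the one in the introduction. Its lower bound uses Nikiforov's doubling construction~\cite{Nik15}.

\begin{lemma}\label{lem:reduce}
Let $f(n)$ be the maximum, over graphs $G$ on $n$ vertices, of any one of
\[
\lambda_{i+1}(G)+\lambda_{j+1}(\overline G),\qquad \lambda_{i+1}(G)-\lambda_{n-j+1}(G),\qquad -\lambda_{n-i+1}(G)-\lambda_{n-j+1}(\overline G).
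\]
For every fixed sign matrix $S$ with total weight $m$ and at least $\max\{i,j\}$ points,
\[
\frac{\lambda_i(S)+\lambda_j(-S)}{2m}\,n-O(1)\le f(n)\le\sigma_{i,j}n+1.
\]
\end{lemma}

\begin{proof}
Let $J$ be the all-ones matrix. Given $G$, the matrix $U=2A(G)-J$ is a sign matrix with unit weights, and $A(G)=\frac12(J+U)$ and $A(\overline G)+I=\frac12(J-U)$. Since $J$ is positive semidefinite of rank one, Weyl's inequalities give
\[
\lambda_{k+1}(J\pm U)\le\lambda_k(\pm U),\qquad-\lambda_{n-k+1}(J\pm U)\le\lambda_k(\mp U).
\]
The upper bound follows.

For the lower bound we may assume, by interlacing, that $n$ is even. Choose positive integers $n_x=n\omega_x/(2m)+O(1)$ with sum $n/2$. Let $S'$ be obtained by replacing each point $x$ by $n_x$ copies of weight $1$. Then $\lambda_k(\pm S')\ge\frac n{2m}\lambda_k(\pm S)-O(1)$. The matrix
\[
U=\begin{bmatrix}S'&-S'\\-S'&S'\end{bmatrix}
\]
satisfies $UJ=0$. Hence the spectrum of $A_\pm=\frac12(J\pm U)$ consists of the largest eigenvalue $n/2$, the eigenvalues of $\pm S'$, and zeros. Therefore
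\[
\lambda_{k+1}(A_\pm)\ge\lambda_k(\pm S'),\qquad-\lambda_{n-k+1}(A_\pm)\ge\lambda_k(\mp S').
\]
Setting the diagonals of $A_+$ and $A_-$ to zero changes each eigenvalue by at most $1$ and gives the adjacency matrices of complementary graphs. We take $G$ to be the first of these graphs for the first two expressions, and the second for the third.
\end{proof}

\section{Constructing tiles}

In Sections 3 and 4 we fix coprime positive integers $a\le b$ and put $c=b-a$. A \emph{tile} is a weighted $\{0,\pm1\}$-matrix all of whose nonzero eigenvalues are $b$ or $-a$. Its \emph{signature} is the pair $(p,q)$ of their multiplicities, so its area is $pb^2+qa^2$.

To \emph{place} a tile $K$ is to choose, for its points $x$, pairwise disjoint finite unions of intervals $V_x\subset\R$ of total length $\omega_x$. The placed tile \emph{covers} the union of the sets $V_x\times V_y$ with $K_{xy}\ne0$. A \emph{tiling} of a subset of $\R^2$ is a finite collection of placed tiles whose covered sets partition it. The signature of a tiling is the sum of the signatures of its tiles.

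\begin{lemma}\label{lem:glue}
If $[0,m)^2$ has a tiling of signature $(p,q)$, then there is a sign matrix of total weight $m$ whose nonzero eigenvalues are $b$, with multiplicity $p$, and $-a$, with multiplicity $q$.
\end{lemma}

\begin{proof}
Let $Y$ be a partition of $[0,m)$ into finitely many intervals that refines all the sets $V_x$, and weight each interval by its length. After splitting points and adding zero rows and columns, the tiles become weighted matrices $K_1,\dots,K_N$ on $Y$ with unchanged nonzero eigenvalues. In each position exactly one of them is nonzero. Thus
\[
S_{(y,\epsilon),(y',\epsilon')}=\sum_{k=1}^N\epsilon_k\epsilon'_k(K_k)_{yy'}
\]
is a sign matrix on $Y\times\{-1,1\}^N$, where $(y,\epsilon)$ has weight $2^{-N}\omega_y$. Its eigenvalues are those of
\[
\sum_{k=1}^N\bigl(\sqrt{\omega_y\omega_{y'}}\,(K_k)_{yy'}\bigr)\otimes\chi_k\chi_k^T,\qquad\text{where }\chi_k(\epsilon)=2^{-N/2}\epsilon_k.
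\]
The vectors $\chi_k$ are orthonormal, so the nonzero eigenvalues of $S$ are those of $K_1,\dots,K_N$ together.
\end{proof}

We use three \emph{small tiles}. The tile $B_+$ is the matrix $[1]$ with weight $b$, and $B_-$ is the matrix $[-1]$ with weight $a$. The third is
\[
B_0=\begin{bmatrix}1&0&1\\0&-1&1\\1&1&0\end{bmatrix}\quad\text{with weights}\quad b-\frac12,\quad a-\frac12,\quad\frac{2a+2b-1}{4(a+b-1)}.
\]
With these weights its characteristic polynomial is $x(x^2-cx-ab)$. So $B_0$ has signature $(1,1)$, and its looped points have total weight $a+b-1$.

Almost all of the square will be covered by tiles from the following family.

\begin{lemma}\label{lem:family}
There are a positive integer $D$ and a symmetric $\{0,\pm1\}$-matrix with the following properties. Its points form six classes $X_0,X_1,X_2,X_3,X_+,X_-$. The points of $X_0$ have fixed rational weights, and each other class has $Da$ points. Let $K(\xi,\eta,\tau,z)$ be obtained by giving each point of $X_1,X_2,X_3,X_+,X_-$ the weight
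\[
\xi-\tau-\frac c4-z,\qquad\eta-\tau-\frac c4-z,\qquad\tau-\frac c4,\qquad z,\qquad z,
\]
respectively, where these numbers are nonnegative. Put
\[
\Delta=\xi\eta-\tau^2-\frac{3c^2}{16}-\frac{ab}4.
\]
\begin{enumerate}[(a)]
\item The looped points are those of $X_+\cup X_-$, and no two points of $X_1$ are adjacent. Some point of $X_1$ is adjacent to a point of $X_2$.
\item The points of $X_1$ have degree $4\eta$, and the points of $X_2$ have degree $4\xi$.
\item The area of $K(\xi,\eta,\tau,z)$ is $8Da\Delta+Dab(a+b)$.
\item If $\Delta=0$, then $K(\xi,\eta,\tau,z)$ is a tile of signature $(Da,Db)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a Gram matrix in which some entries are $\pm\frac12$, and then remove those entries.

We use anticommuting matrices, as in the theory of orthogonal designs~\cite{GeS}. The real algebra generated by three anticommuting elements with square $-1$ has a basis of eight monomials. Left multiplication by these monomials gives eight signed permutation matrices with pairwise disjoint supports. Let $\gamma_1,\gamma_2,\gamma_3$ be the matrices of the generators, tensored with $I_a$. They are skew-symmetric of order $d=8a$. Put
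\[
P_+=I,\qquad P_s=I+\gamma_s\quad(s=1,2,3),\qquad P_-=I+\gamma_1+\gamma_2.
\]
Equip $\R^d\oplus\R^d\oplus\R^{8c}$ with the symmetric bilinear form whose matrix is $\Phi=\operatorname{diag}(2I,-I,-2I)$. Write $e_k$ and $f_l$ for the standard basis vectors of $\R^d$ and $\R^{8c}$. For $s\in\{1,2,3,+,-\}$, class $s$ consists of the $d$ vectors $(e_k,P_se_k,0)$, weighted as in the statement. Class $0$ consists of all vectors $\frac12(e_k,0,\pm f_l)$, each of weight $\frac18$. It is empty if $c=0$.

The Gram matrix between classes $s,t\ne0$ is $G_{st}=2I-P_s^TP_t$. For distinct $s,t\in\{1,2,3\}$,
\begin{align*}
G_{++}&=I,&G_{--}&=-I,&G_{ss}&=0,\\
G_{+s}&=I-\gamma_s,&G_{+-}&=I-\gamma_1-\gamma_2,&G_{st}&=I+\gamma_s-\gamma_t+\gamma_s\gamma_t,\\
G_{1-}&=\gamma_1\gamma_2-\gamma_2,&G_{2-}&=\gamma_2\gamma_1-\gamma_1,&G_{3-}&=I-\gamma_1-\gamma_2+\gamma_3+\gamma_3\gamma_1+\gamma_3\gamma_2.
\end{align*}
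Each block is a signed sum of distinct monomials, so its entries lie in $\{0,\pm1\}$. A vector of class $0$ has product $0$ with itself, product $0$ or $1$ with the vectors of the other classes, and product $0$, $\pm\frac12$ or $1$ with the other vectors of class $0$. This gives (a).

Put $y_1=\xi-\tau-\frac c4$, $y_2=\eta-\tau-\frac c4$, $y_3=\tau-\frac c4$ and $y=y_1+y_2+y_3$. A vector of class $1$ has $16c$, $4$, $4$, $2$, $2$ neighbors in classes $0$, $2$, $3$, $+$, $-$, respectively. Its degree is
\[
2c+4(y_2-z)+4y_3+4z=4\eta.
\]
The computation for class $2$ is the same, so (b) holds.

The nonzero eigenvalues of the weighted Gram matrix are those of $\Phi T$, where $T=\sum_v\omega_vvv^T$. Let $P=yI+y_1\gamma_1+y_2\gamma_2+y_3\gamma_3$. Summing over the six classes gives
\[
\Phi T=\begin{bmatrix}\Psi&0\\0&-aI_{8c}\end{bmatrix},\qquad\text{where }\Psi=\begin{bmatrix}(2y+c)I&2P^T\\-P&-2yI\end{bmatrix}.
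\]
Since $P^TP=PP^T=(y^2+y_1^2+y_2^2+y_3^2)I$, we find
\[
\Psi^2-c\Psi=\bigl(2cy+4(y_1y_2+y_1y_3+y_2y_3)\bigr)I=(ab+4\Delta)I,\qquad\tr\,\Psi=dc.
\]
The area is therefore $dc^2+2d(ab+4\Delta)+8ca^2=d(8\Delta+b(a+b))$. If $\Delta=0$, then $\Psi$ has eigenvalues $b$ and $-a$, each with multiplicity $d$. The multiplicities in $\Phi T$ are then $8a$ and $8b$. So (c) and (d) hold with $D=8$, apart from the entries $\pm\frac12$.

Let $\mathcal E$ be the set of unordered pairs of vectors with product $\pm\frac12$, and let $H_2=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. For each vector $v$ define
\[
O_v=\bigotimes_{e\in\mathcal E}O_{v,e},\qquad O_{v,e}=\begin{cases}H_2&\text{if }v\in e,\\I_2&\text{otherwise.}\end{cases}
\]
If $v$ lies in $n_v$ pairs of $\mathcal E$, then $O_vO_v^T=2^{n_v}I$. Replace $v$ by the vectors $v\otimes o$, where $o$ runs over the columns of $O_v$, and give each of them weight $2^{-n_v}\omega_v$. We use the form $\Phi\otimes I$.

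The entry $v^T\Phi v'$ becomes the block $(v^T\Phi v')O_v^TO_{v'}$. For $v\ne v'$, the matrix $O_v^TO_{v'}$ has entries in $\{0,\pm2\}$ if $\{v,v'\}\in\mathcal E$, and in $\{0,\pm1\}$ otherwise. For $v=v'$, either $v^T\Phi v=0$ or $O_v=I$. So all entries of the new Gram matrix lie in $\{0,\pm1\}$. The matrix $\Phi T$ becomes $\Phi T\otimes I$. Outside class $0$ we have $O_v=I$, and weights and degrees there are unchanged. The lemma follows with $D=8\cdot2^{|\mathcal E|}$.
\end{proof}

\section{Tiling a border}

In a \emph{typed graph}, each vertex has a type from a fixed finite set. The \emph{degree vector} of a vertex lists its number of neighbors of each type. We need the following partite extension of Wilson's decomposition theorem~\cite{Wilson}. It is the special case of \cite[Theorem 3.2]{K3}, itself a case of \cite[Theorem 7.8]{K2}, for graphs in which all the relevant densities are $1-O(1/n)$. Condition (i) implies the typicality hypothesis there, and (ii) and (iii) give the divisibility hypothesis.

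\begin{theorem}[Keevash]\label{thm:keevash}
Let $H$ be a simple typed graph, let $C>0$, and let $n$ be sufficiently large. Let $G$ be a simple graph with the same types, having between $n/|V(H)|$ and $n$ vertices of each type. Call a pair of vertices of $G$ allowed if some edge of $H$ has the same pair of types. Suppose that
\begin{enumerate}[(i)]
\item every edge of $G$ is allowed, and every vertex lies in at most $C$ allowed non-edges;
\item there is an integer $N$ such that, for each pair of types, $G$ has $N$ times as many edges as $H$;
\item the degree vector of each vertex of $G$ is an integer combination of degree vectors of vertices of $H$ of the same type.
\end{enumerate}
Then the edges of $G$ can be partitioned into type-preserving copies of $H$.
\end{theorem}

A \emph{border} is a set $[0,m)^2\setminus[0,\ell)^2$ with $0\le\ell<m$. We will build the square from nested borders. The important feature of the next proposition is that $\ell$ may be any real number in an interval.

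\begin{proposition}\label{prop:border}
For every positive integer $M$ there are a positive integer $E\equiv1\pmod M$ and a number $\varepsilon>0$ with the following property. Let $C>0$, let the integer $u$ be sufficiently large in terms of $a,b,M,C$, and let $p,q$ be integers with
\[
pb^2+qa^2=Eu^2,\qquad|pb-qa|\le C.
\]
If $0\le\ell\le\varepsilon u$ and $m=\sqrt{\ell^2+Eu^2}$, then $[0,m)^2\setminus[0,\ell)^2$ has a tiling of signature $(p,q)$.
\end{proposition}

\begin{proof}
Implicit constants may depend on $a,b,M,C$.

\medskip\noindent\emph{Step 1: the parameters.}
Put
\[
L=8DaM,\qquad\tau_0=\frac b4+\frac1L,\qquad\rho=\frac{b+c}4+\frac2L,\qquad\Omega=\sqrt{\tau_0^2+\frac{3c^2}{16}+\frac{ab}4},
\]
and
\[
E=L^2\Omega^2=(bL/4+1)^2+3(cL/4)^2+ab(L/2)^2\equiv1\pmod M.
\]
Using $\tau_0>b/4$ and $L\ge64$, we obtain
\begin{equation}\label{eq:room}
\Omega^2-\rho^2>\frac{a(a+b)}8-\frac{3b}L>0,\qquad8\Omega^2-b(a+b)>c^2+\frac{a^2}2>0.
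\end{equation}
Let $\varepsilon=L(\Omega-\rho)/2$ and $t=Lu$. Define $\zeta$ and $w$ by $\ell=t\zeta$ and $m=t(\zeta+\rho+w)$. Then $w=\sqrt{\Omega^2+\zeta^2}-\zeta-\rho>0$. Split $[0,m)$ into consecutive intervals $Z$, $R$, $W$ of lengths $t\zeta$, $t\rho$, $tw$. The border is the complement of $Z\times Z$ in $[0,m)^2$. Its area is $t^2\xi_0\eta_0$, where
\[
\xi_0=\rho+w+2\zeta,\qquad\eta_0=\rho+w.
\]
In particular, $\xi_0\eta_0=\Omega^2$ at the actual values of $w$ and $\zeta$.

All weights below have the form $r_0+r_1w+r_2\zeta$, with nonnegative rational coefficients that do not depend on $u$ or $\ell$. When we count edges and neighbors, we regard degrees and areas as polynomials in the indeterminates $w$ and $\zeta$.

\medskip\noindent\emph{Step 2: the tiles.}
For rational $\mu$ close to $1$ and small rational $\delta\ge0$, define
\begin{align*}
F(\mu,\delta)&=K\bigl(\mu(\xi_0+2\delta\tau_0+\delta^2\eta_0),\ \eta_0/\mu,\ \tau_0+\delta\eta_0,\ 0\bigr),\\
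F^\circ&=K(\xi_0,\eta_0,\tau_0,w),\\
F_0&=K(\Omega^2/\rho,\rho,\tau_0,0).
\end{align*}
We call $F(\mu,\delta)$ and $F^\circ$ \emph{flexible}. For each of them, $\Delta=\xi_0\eta_0-\Omega^2$ as a polynomial. For $F_0$ we have $\Delta=0$.

The weights of $X_1,X_2,X_3$ in $F(1,0)$ are $\frac1L+w+2\zeta$, $\frac1L+w$ and $\frac a4+\frac1L$. In $F(\mu,\delta)$ the weight of $X_3$ is $\frac a4+\frac1L+\delta\eta_0$. We restrict $(\mu,\delta)$ to a neighborhood of $(1,0)$ in which the weights of $X_1$ and $X_2$ both have a positive constant term and a positive coefficient of $w$. The five weights in $F^\circ$ are $\frac1L+2\zeta$, $\frac1L$, $\frac a4+\frac1L$, $w$ and $w$. Since $\Omega>\rho$, the weights in $F_0$ are nonnegative rational constants. The variable $\zeta$ occurs exactly in the weights of the classes $X_1$ of the flexible matrices.

By Lemma~\ref{lem:family}, at the actual values of $w$ and $\zeta$ all these matrices are tiles of signature $(Da,Db)$. Among them, only $F^\circ$ has looped points.

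The degrees of $X_1$ and $X_2$ in $F(\mu,\delta)$ are $4\eta_0/\mu$ and $4\mu(\xi_0+2\delta\tau_0+\delta^2\eta_0)$. The rational numbers in an open interval generate the additive group $\Q$. So, as $\mu$ and $\delta$ vary, the degrees of $X_1$ generate $\Q\eta_0$, and the degrees of $X_1$ and $X_2$ together generate
\[
\Q\eta_0+\Q\xi_0+\Q\tau_0=\Q+\Q w+\Q\zeta.
\]
We can therefore fix a finite set $\mathcal F$ of tiles $F(\mu,\delta)$, independent of $u$, with two properties.
\begin{enumerate}[(D1),leftmargin=3.5em]
\item The polynomial $\eta_0$ is an integer combination of degrees of $X_1$ in tiles of $\mathcal F$.
\item The polynomial $\rho+w+\zeta$, and every degree occurring in $F^\circ$, $B_+$, $B_-$ or $B_0$, is an integer combination of degrees of $X_1$ and $X_2$ in tiles of $\mathcal F$.
\end{enumerate}

\medskip\noindent\emph{Step 3: the number of tiles of each kind.}
Since $t\rho$ is an integer, we can write
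\[
pb+qa-t\rho=2Dab\,k+h,\qquad k,h\in\mathbb Z,\quad0\le h<2Dab.
\]
Put $p'=p-kDa$ and $q'=q-kDb$. Then $p'b+q'a=t\rho+h$ and $|p'b-q'a|\le C$, so $p'$ and $q'$ are positive and of order $t$. Let $n_1=t^2/(8Da)$, which is an integer. We use the following tiles:
\begin{itemize}
\item $p'-h$ copies of $B_+$, $q'-h$ copies of $B_-$, and $h$ copies of $B_0$;
\item $n_1$ flexible tiles, of which $t/(2Da)$ are copies of $F^\circ$ and the others are taken from $\mathcal F$;
\item $k-n_1$ copies of $F_0$.
\end{itemize}
The identity $(a+b)(pb+qa)=2(pb^2+qa^2)-c(pb-qa)$ gives $k=t^2\Omega^2/(Dab(a+b))+O(t)$. Hence
\begin{equation}\label{eq:kappa}
k-n_1=\kappa n_1+O(t),\qquad\text{where }\kappa=\frac{8\Omega^2}{b(a+b)}-1.
\end{equation}
By \eqref{eq:room}, $\kappa$ is a positive rational number. In particular $k-n_1>0$.

These tiles have total signature $(p,q)$. The looped points of the small tiles have total weight $p'b+q'a-h=t\rho$, and those of the copies of $F^\circ$ have total weight $tw$. By Lemma~\ref{lem:family}(c), the total area, as a polynomial, is
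\begin{equation}\label{eq:area}
8Da\,n_1(\xi_0\eta_0-\Omega^2)+pb^2+qa^2=t^2\xi_0\eta_0.
\end{equation}

\medskip\noindent\emph{Step 4: passing to graphs.}
Let $Q$ be a common denominator of the coefficients of all weights in the finitely many kinds of tile that we use. Turn each tile into a graph with types $R,W,Z$ as follows. A point of weight $r_0+r_1w+r_2\zeta$ becomes $Qr_0$ vertices of type $R$, $Qr_1$ vertices of type $W$, and $Qr_2$ vertices of type $Z$. Two vertices, possibly equal, are adjacent when their points are adjacent.

The degree vector of a vertex, with a loop counted once, is $Q$ times the coefficient vector of the degree of its point. Similarly, $Q^2$ times the coefficients of the area polynomial count the ordered pairs of adjacent vertices for each pair of types. By Lemma~\ref{lem:family}(a), no two vertices of type $Z$ are adjacent.

Cut the intervals $R$, $W$, $Z$ into $Qt\rho$, $Qt$, $Qt$ \emph{cells} of lengths $1/Q$, $w/Q$, $\zeta/Q$, respectively. If $\zeta=0$, the cells of $Z$ are empty but are still treated as distinct. Let $\Gamma$ be the typed graph on the cells in which two cells, possibly equal, are adjacent unless both have type $Z$. It suffices to partition the edges and loops of $\Gamma$ into type-preserving copies of the graphs of our tiles. Indeed, we can then place each point on the union of the cells assigned to its vertices, and this union has the correct length.

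\medskip\noindent\emph{Step 5: the decomposition.}
Let $H$ be a fixed vertex-disjoint union of graphs of tiles from $\mathcal F\cup\{F_0\}$. We require that each of these tiles occurs, and that $F_0$ occurs $\kappa$ times as often as all members of $\mathcal F$ together. Taking more copies if necessary, we also have $|V(H)|\ge\max\{\rho,1/\rho\}$. The graph $H$ is simple, and the edges between $X_1$ and $X_2$ show that every pair of types other than $ZZ$ occurs on an edge.

By \eqref{eq:kappa}, we can choose the tiles from $\mathcal F$ in Step 3 so that the whole list consists of $N$ copies of $H$, for some integer $N$, and $O(t)$ further tiles. The further tiles include all those with loops, and we embed them first.

By Step 3, their looped vertices can be mapped bijectively onto the cells of $R$ and $W$, preserving types. This covers each loop of $\Gamma$ once and covers no edge twice. Now embed the other $O(t)$ vertices of these tiles one at a time, using no cell more than $C'$ times. For a large enough constant $C'$, at most half of the cells of each type ever reach this limit. The edges used so far always form a graph of bounded degree. So only $O(1)$ cells are occupied by the current tile or joined to one of its cells by a used edge. Hence a cell of the required type is always available, and the tiles are embedded edge-disjointly.

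Let $G$ be the simple graph formed by the unused edges of $\Gamma$. We check the conditions of Theorem~\ref{thm:keevash}. Condition (i) holds because the used edges form a graph of bounded degree. Condition (ii) follows by comparing coefficients in \eqref{eq:area}, since $t^2\xi_0\eta_0$ is the area polynomial of the border.

For (iii), identify degree vectors with polynomials as in Step 4. A cell of type $R$ or $W$ has degree $t(\rho+w+\zeta)$ in $\Gamma$. From this we have subtracted degrees occurring in $F^\circ$ or in small tiles, and degrees of vertices of $H$ of the same type as the cell. Each point of $X_1\cup X_2$ in a tile of $\mathcal F$ gives vertices of $H$ of both types $R$ and $W$, so (D2) gives (iii) for these cells. A cell of type $Z$ has degree $t\eta_0$ in $\Gamma$. From this we have subtracted the degree $4\eta_0$ of $X_1$ in $F^\circ$ some number of times, and degrees of vertices of $H$ of type $Z$. So (D1) gives (iii) for these cells.

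Thus $G$ decomposes into $N$ copies of $H$, which completes the tiling.
\end{proof}

\section{Determining \texorpdfstring{$\alpha_{i,j}$}{alpha} and \texorpdfstring{$\beta_{i,j}$}{beta}}

We now prove Theorem~\ref{thm:matrix}. What remains is to write the required area as a sum of areas of borders, each much larger than the square it surrounds.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Since we may replace $S$ by $-S$, assume that $a\le b$. By Lemma~\ref{lem:glue}, it suffices to tile a square of area $N=gab(a+b)$ with signature $(ga,gb)$.

Every integer can be written as $pb^2+qa^2$ with integers $p,q$ satisfying $|pb-qa|\le ab(a+b)$. Indeed, $a^2$ and $b^2$ are coprime, and adding $(a^2,-b^2)$ to $(p,q)$ changes $pb-qa$ by $ab(a+b)$. We call such a pair $(p,q)$ \emph{balanced}.

Let $E_1$ and $\varepsilon_1$ be given by Proposition~\ref{prop:border} with $M=1$. Choose an integer $\theta\ge2$ with $E_1/(\theta^2-1)<\varepsilon_1^2$, and apply the proposition again with $M=E_1(\theta^2+1)$. Taking $u\equiv1\pmod M$ large and a balanced signature, we can surround any tiled square by a tiled border whose area is $1$ modulo $M$. Starting from the empty square, we obtain $M$ fixed tiled squares whose areas represent all residues modulo $M$.

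Now let $g$ be large, and choose the fixed square whose area $N_0$ satisfies $N-N_0=MN'$ for an integer $N'$. Put
\[
x=\left\lfloor\sqrt{\frac{N'}{1+\theta^4+\theta^8+\theta^{12}}}\right\rfloor,\qquad x_k=\theta^{2k}x\quad(0\le k\le3).
\]
The integer $N'-\sum_kx_k^2$ is nonnegative and is $O(x)$. By Lagrange's four-square theorem, it equals $\sum_{k=0}^3y_k^2$ for integers $y_k=O(\sqrt x)$. Define
\[
u_{2k}=x_k-\theta y_k,\qquad u_{2k+1}=\theta x_k+y_k\qquad(0\le k\le3).
\]
Then $u_{2k}^2+u_{2k+1}^2=(\theta^2+1)(x_k^2+y_k^2)$, and so
\[
N=N_0+E_1(u_0^2+u_1^2+\dots+u_7^2).
\]
Moreover, $u_l=(1+o(1))\theta^lx$. For each $l$ this gives
\[
N_0+E_1\sum_{l'<l}u_{l'}^2\le\Bigl(\frac{E_1}{\theta^2-1}+o(1)\Bigr)u_l^2\le\varepsilon_1^2u_l^2.
\]
Hence Proposition~\ref{prop:border} lets us add borders of areas $E_1u_0^2,\dots,E_1u_7^2$, in this order. We give the first seven of them balanced signatures. For the last we take the pair $(p,q)$ that makes the total signature $(ga,gb)$. It satisfies $pb^2+qa^2=E_1u_7^2$. Since $ga\cdot b-gb\cdot a=0$, the number $|pb-qa|$ is bounded independently of $g$, so the proposition applies to this border as well.
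\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=b/a$ in lowest terms, so that $(i,j)=(ga,gb)$ for an integer $g$. For large $g$, let $S$ be the sign matrix from Theorem~\ref{thm:matrix}. Its total weight $m$ satisfies $m^2=gab(a+b)$. Therefore
\[
\frac{\lambda_i(S)+\lambda_j(-S)}{2m}=\frac{a+b}{2\sqrt{gab(a+b)}}=\frac12\sqrt{\frac1i+\frac1j}.
\]
The theorem follows from \eqref{eq:ellipse} and Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Assume that $i\le j$. Fix a positive integer $k$ and let $i$ be large in terms of $k$. Put
\[
g=\lceil i/k\rceil,\qquad i'=gk,\qquad j'=g\min\{\lceil j/g\rceil,k^2\}.
\]
The ratio $j'/i'$ belongs to a finite set depending only on $k$, so Theorems~\ref{thm:main} and \ref{thm:matrix} apply to the pair $(i',j')$. Also $i\le i'\le(1+2/k)i$.

If $j\le gk^2$, then $j\le j'\le(1+2/k)j$, and $\sigma_{i,j}\ge\sigma_{i',j'}=\frac12\sqrt{1/i'+1/j'}$. Otherwise $j>ki$ and $j'=ki'$. In this case we split the points of the sign matrix $S$ for $(i',j')$ until $\lambda_j(-S)\ge0$, and obtain
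\[
\sigma_{i,j}\ge\frac{\lambda_{i'}(S)}{2m}=\frac12\sqrt{\frac k{(k+1)i'}}.
\]
In both cases $\sigma_{i,j}\ge(\frac12-O(1/k))\sqrt{1/i+1/j}$, and $k$ was arbitrary.
\end{proof}

\begin{remark}\label{rem:exceptions}
The bound \eqref{eq:ub} is not attained at $(2,j)$ for $j\ge17$. If it were, then by \eqref{eq:ellipse} an extremal sequence of sign matrices would have $\lambda_2(S)/m\to\sqrt{j/(2j+4)}>2/3$. The construction in Lemma~\ref{lem:reduce} would then contradict the inequality $\lambda_3(G)\le n/3$; see \cite{STW}.
\end{remark}

\begin{remark}
Irrational weights cannot be avoided in Theorem~\ref{thm:matrix}. Suppose that a sign matrix with rational weights attains the value $\frac12\sqrt{1/i+1/j}$. After scaling and splitting points, it is an integer matrix of some order $n$. By \eqref{eq:ellipse} it has two distinct nonzero eigenvalues, with sum $n(j-i)/\sqrt{ij(i+j)}$. Up to sign this sum is a coefficient of the minimal polynomial, so $i=j$ or $ij(i+j)$ is a perfect square.
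\end{remark}

\section{A lower bound construction for \texorpdfstring{$\alpha_{2,j}$}{alpha(2,j)}}

Weighted sign matrices also improve the known constructions for small indices. We use them to prove Theorem~\ref{thm:row}.

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Let $h\in(0,1)$ satisfy $h(j+2-h)=1$, and put $r=j+1-h$. Consider the sign matrix
\[
S=\begin{bmatrix}J_j-2I_j&\mathbf 1&-\mathbf 1\\\mathbf 1^T&1&1\\-\mathbf 1^T&1&-1\end{bmatrix}
\]
with weights $1,\dots,1,r,h$. Its total weight is $2j+1$. Its eigenvalues are $-2$, taken $j-1$ times, together with the eigenvalues of the quotient matrix
\[
U=\begin{bmatrix}j-2&r&-h\\j&r&h\\-j&r&-h\end{bmatrix}.
\]
We have $\det(U+2I)=4j(1-h(r+1))=0$, so $-2$ has multiplicity at least $j$. Let $\lambda\ge\lambda'$ be the other two eigenvalues. The trace and the area give
\[
\lambda+\lambda'=2j+1-2h,\qquad\lambda^2+\lambda'^2=(2j+1)^2-4j=4j^2+1.
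\]
It follows that $(2j-\lambda)(2j-\lambda')=-2h(1-h)<0$. Thus $\lambda>2j$, and
\[
\sigma_{1,j}\ge\frac{\lambda+2}{2(2j+1)}>\frac{j+1}{2j+1}.\qedhere
\]
\end{proof}

Table~\ref{tab:row} lists the resulting bounds. We do not claim that this construction is optimal.

\begin{table}[h!]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
$j$&2&3&4&5\\
\hline\hline
Value conjectured in \cite{BLL}&0.6000&0.5714&0.5556&0.5455\\
\hline
New lower bound&0.6107&0.5757&0.5576&0.5466\\
\hline
Upper bound \eqref{eq:ub}&0.6124&0.5774&0.5591&0.5478\\
\hline
\end{tabular}
\caption{Bounds for $\alpha_{2,j+1}=s_{1,j-1}=s_{j,0}=-\beta_{1,j}$.}
\label{tab:row}
\end{table}

\end{document}
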